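\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\h}{\mathfrak{h}}

\title{Uniquely Hamiltonian Graphs of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goedgebeur, Meersman, and Zamfirescu determined the orders of nearly cubic uniquely hamiltonian graphs, as well as the smallest such graphs of girth 3, 4, and 5. To our knowledge, no uniquely hamiltonian graph of minimum degree at least 3 and girth greater than 5 has been described. We show that nearly cubic examples of girth 6 exist for every even order $n\ge 318$. We then prove that every girth occurs. For all $g\ge5$ and $n\ge 32g^24^g$ we construct a 3-connected uniquely hamiltonian graph of order $n$ and girth $g$ in which every degree is 3 or 4, and another one which is nearly cubic apart from a single vertex. Hence the largest girth of an $n$-vertex uniquely hamiltonian graph of minimum degree at least 3 is $\Theta(\log n)$. Finally, we prove Thomassen's deletion-contraction conjecture, which fails in general, for all nearly cubic graphs.
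\end{abstract}

\section{Introduction}

A graph is \emph{uniquely hamiltonian} if it has precisely one hamiltonian cycle. By a theorem of Smith from 1946, the number of hamiltonian cycles through a given edge of a cubic graph is even~\cite{Tu46}, so no cubic graph has this property. Thomason~\cite{Th78} extended this to multigraphs in which all degrees are odd. As a consequence, every uniquely hamiltonian graph has at least two vertices of even degree~\cite[Lemma~3.1]{GMZ}. Entringer and Swart~\cite{ES} showed that two are enough, even in minimum degree 3. Their examples are \emph{nearly cubic}: two vertices have degree 4 and all others have degree 3.

Building on work of Royle~\cite{Ro}, Goedgebeur, Meersman, and Zamfirescu~\cite[Theorem~3.2]{GMZ} proved that the orders of nearly cubic uniquely hamiltonian graphs are exactly the even integers $n\ge18$. They also found that the smallest such graphs of girth 3, 4, and 5 have 20, 20, and 18 vertices. Their interest in the girth goes back to Fleischner~\cite{Fl}, who asked whether a uniquely hamiltonian graph of minimum degree at least 3 can be triangle-free. Seamone~\cite{Se} was the first to show that it can.

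Much has since been learned about the degrees of uniquely hamiltonian graphs~\cite{BDP,GJLSZ,LYZ}, and Wind~\cite{Wi} recently gave further examples of girth 5. As far as we know, however, 5 has remained the largest girth attained in minimum degree at least 3, even if arbitrarily many vertices of arbitrarily large degree are allowed. The situation is the same for cubic graphs with exactly three hamiltonian cycles. Schwenk~\cite{Sc} described examples of girth 5, and Jooken and Zamfirescu~\cite{JZ} ask whether their girth can be arbitrarily large.

We proceed as follows. Section~\ref{sec:blocks} introduces two building blocks. In Section~\ref{sec:six} we use the first to obtain nearly cubic uniquely hamiltonian graphs of girth 6 and of every even order $n\ge318$. Section~\ref{sec:all} contains our main result: there are 3-connected uniquely hamiltonian graphs of every girth $g\ge5$ and of every order $n\ge32g^24^g$. We may require either that the maximum degree is 4, with a number of 4-valent vertices bounded in terms of $g$, or that all but three vertices are cubic, two of the three having degree 4. An exponential dependence of $n$ on $g$ is unavoidable.

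In Section~\ref{sec:parity} we prove a parity theorem for graphs with two vertices of even degree. It settles a conjecture of Thomassen for nearly cubic graphs, a case checked up to order 24 in~\cite{GMZ}. Section~\ref{sec:remarks} discusses what remains open. In particular, we do not decide whether nearly cubic uniquely hamiltonian graphs of girth at least 7 exist.

\section{Building blocks}\label{sec:blocks}

Graphs are finite and simple, and $h(G)$ is the number of hamiltonian cycles of $G$. A \emph{chord} of a path or cycle is an edge which joins two of its vertices but does not belong to it.

\subsection{A substitute for a cubic vertex}

The M\"obius--Kantor graph ${\rm GP}(8,3)$ has vertices $u_i,u'_i$ and edges $u_iu_{i+1}$, $u_iu'_i$, $u'_iu'_{i+3}$, where $i\in\mathbb Z_8$. It is bipartite and has girth 6. Its scarcity of hamiltonian cycles was exploited for a different purpose by Ellingham and Horton~\cite{EH}.

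\begin{lemma}\label{lem:mk}
Exactly one hamiltonian cycle of ${\rm GP}(8,3)$ contains $u_5u_6$ and avoids $u_0u'_0$.
\end{lemma}

\begin{proof}
Let $\h$ be a hamiltonian cycle avoiding $u_0u'_0$, and let $S=\{i: u_iu'_i\notin E(\h)\}$. The edges outside $\h$ form a perfect matching. Hence $S$ determines $\h$, and the elements of $S$ alternate in parity in each of the cyclic orders $(0,1,\ldots,7)$ and $(0,3,6,1,4,7,2,5)$. In particular, $|S|$ is even.

If $|S|=8$, then $\h$ contains the 8-cycle $u_0\ldots u_7$. If $|S|=6$, the two missing indices are consecutive in both orders. Neither is possible. If $|S|=4$ and $0,2\in S$, then $S=\{0,1,2,5\}$. Thus, up to a rotation of the indices, $S$ is one of
$$\{0,1\},\quad \{0,3\},\quad \{0,1,2,5\},\quad \{0,1,4,5\}.$$
The 2-factors given by the first three sets contain the 6-cycles
$$u_7u_0u_1u_2u'_2u'_7,\qquad u_5u_6u'_6u'_3u'_0u'_5,\qquad u_4u_5u_6u'_6u'_1u'_4,$$
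respectively. The fourth gives the hamiltonian cycle
$$u_7u_0u_1u_2u'_2u'_5u'_0u'_3u_3u_4u_5u_6u'_6u'_1u'_4u'_7,$$
which contains $u_5u_6$ and avoids $u_6u_7$. The only other rotation of $\{0,1,4,5\}$ containing 0 is the rotation by $-1$, and the corresponding cycle avoids $u_5u_6$.
\end{proof}

Put $M={\rm GP}(8,3)-u_0u'_0-u_5u_6$ and colour it properly in black and white, with $u_0$ black. Its \emph{terminals} are the black vertices $s=u_6$, $p=u_0$ and the white vertices $t=u_5$, $q=u'_0$. They are pairwise non-adjacent in $M$. A \emph{cell} is either a copy of $M$, or a single edge with black end $s=p$ and white end $t=q$. Cells of the second kind are \emph{trivial}. Every cell has equally many black and white vertices and, by Lemma~\ref{lem:mk}, exactly one hamiltonian $st$-path.

The next construction is related to the gluing technique of Aldred and Thomassen described in~\cite{HA}.

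\begin{lemma}\label{lem:tup}
Let $\nu\in\{32,34,36,48\}$, or let $\nu\ge80$ be even. There is a $3$-connected cubic graph $X$ of order $\nu$ with an edge $e=vv'$ such that exactly one hamiltonian cycle of $X$ avoids $e$, and $X-v$ has girth $6$.
\end{lemma}

\begin{proof}
Take a sequence of $\mu\ge2$ copies of $M$, and insert at most two trivial cells in front of each of the first $\mu-1$ copies. The total order can be any number $16\mu+2b$ with $0\le b\le2(\mu-1)$, so we can make it $\nu$. Denote the cells by $C_1,\ldots,C_N$ and the terminals of $C_i$ by $s_i,p_i,t_i,q_i$. Note that $C_{N-1}$ and $C_N$ are copies of $M$. We obtain the cubic graph $X$ by adding the \emph{ring edges} $t_is_{i+1}$ (indices mod $N$) and the \emph{cross edges}
$$e=p_1p_2,\qquad q_ip_{i+2}\ \ (1\le i\le N-2),\qquad q_{N-1}q_N.$$
Put $v=p_1$.

Consider a hamiltonian cycle avoiding $e$. Among its edges leaving a cell, as many do so at black vertices as at white vertices, and there are at least two in total. So if it avoids the cross edge at $p_i$, then it uses the ring edge at $s_i$ and exactly one of the two edges leaving $C_i$ at white vertices. If it avoids the cross edges at both $p_i$ and $p_{i+1}$, it therefore uses $t_is_{i+1}$ and avoids the cross edge at $q_i$. By induction on $i$, it avoids all cross edges. Hence it consists of the ring edges and the unique hamiltonian $s_it_i$-paths of the cells. Conversely, these form a hamiltonian cycle $\h$.

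We turn to the girth. A cycle of $X-e$ through $q_{N-1}q_N$ has at least two edges in each of $C_{N-1}$ and $C_N$, and at least two further edges. The graph $X-e-q_{N-1}q_N$ is bipartite, so it remains to exclude 4-cycles there. If a 4-cycle met a copy of $M$, then two terminals of the same colour would have a common neighbour outside this copy. But their outside neighbours lie in different cells. The white vertex of a trivial cell $C_i$ has its neighbours in $C_i$, $C_{i+1}$, and $C_{i+2}$. So a 4-cycle meeting only trivial cells requires three consecutive trivial cells, which do not occur. As $C_N$ contains a 6-cycle, $X-v$ has girth 6.

Finally, suppose that $X$ has a 2-edge-cut. Both of its edges lie on $\h$, so one side contains no end of $e$. Joining the two 2-valent vertices of this side by a new edge yields a cubic multigraph. The new edge lies on a hamiltonian cycle, and by Smith's theorem on a second one. This gives a second hamiltonian cycle of $X$ avoiding $e$, a contradiction. So $X$ is 3-edge-connected and, being cubic, 3-connected.
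\end{proof}

\subsection{Controlling the ends of hamiltonian paths}

Our second building block has girth $g$ and many 2-valent vertices, none of which is the end of a hamiltonian path. It is modelled on the hypohamiltonian graphs of Lindgren~\cite{Li} and Sousselier~\cite{HDV}.

Fix $g\ge5$ and let $k$ be the odd number in $\{g-1,g\}$. Start with the cycle
$$D=a_0a_1\ldots a_{2k}b_0b_1\ldots b_{2k}a_0,$$
and add a vertex $r$, the \emph{root}, adjacent to $a_0$ and $b_0$. Then add $2k$ disjoint paths of length $g-3$, called \emph{links}, which join
\begin{itemize}
\item $a_i$ to $a_{i+3}$ and $b_i$ to $b_{i+3}$, for every odd $i$ with $1\le i\le2k-3$;
\item $a_2$ to $b_2$, and $a_{2k-1}$ to $b_{2k-1}$.
\end{itemize}
Denote the resulting graph by $H$. Every vertex of $D$ other than $a_0$ and $b_0$ is the end of exactly one link. The interior vertices of the links are the \emph{ports} of $H$. We call $a_{k+1}$ the \emph{pole} and $a_k$ the \emph{spare vertex}.

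\begin{lemma}\label{lem:girthH}
The graph $H$ has girth $g$, and the distance between its spare vertex and its root is at least $g-1$.
\end{lemma}

\begin{proof}
A cycle containing no link has length at least $2k+3$. In $H$ minus its ports, the ends of each link are at distance at least 3. So a cycle with exactly one link has length at least $g$, and the link from $b_1$ to $b_4$ lies on a $g$-cycle. A cycle with two or more links has length at least $2(g-3)+2\ge g$.

An $a_kr$-path containing no link has length at least $k+1\ge g$. Any other $a_kr$-path contains a link, an edge at $r$, and an edge of $D$, so its length is at least $g-1$.
\end{proof}

\begin{lemma}\label{lem:ends}
No hamiltonian path of $H$ joins the root to a port. Exactly one joins the root to the pole. It contains all links and avoids the edge $a_ka_{k+1}$.
\end{lemma}

\begin{proof}
Put $L=4k+2$ and write $D=c_0c_1\ldots c_L$, where $c_0=c_L=a_0$ and $c_{2k+1}=b_0$. Call $c_j$ \emph{even} or \emph{odd} according to the parity of $j$. Every link joins an even and an odd vertex. For even $t$ with $0\le t\le L$, let $P_t$ consist of the edge $rb_0$, all links, and the edges
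$$c_jc_{j-1}\ \ (j\text{ odd},\ j<t),\qquad c_jc_{j+1}\ \ (j\text{ odd},\ j>t).$$
In $P_t$, the vertices $r$ and $c_t$ have degree 1 and all other vertices of $H$ have degree 2.

We claim that $P_t$ is a hamiltonian path, i.e.\ that it contains no cycle. Orient $rb_0$ towards $b_0$, each link towards its odd end, and each edge of $D$ in $P_t$ towards its even end. Then $a_0$ has out-degree 0 and all other vertices have out-degree 1, so every cycle of $P_t$ is directed. Write $b_{2k+1}=a_0$. A link and the edge following it lead
\begin{itemize}
\item from $a_i$ to $a_{i-2}$ or $a_{i-4}$, for even $i\ge4$;
\item from $b_i$ to $b_{i+2}$ or $b_{i+4}$, for odd $i\le 2k-3$.
\end{itemize}
A directed cycle must therefore use both remaining links, from $a_2$ to $b_2$ and from $b_{2k-1}$ to $a_{2k-1}$. Recall that $k$ is odd. If $t\le2k$, then the even vertices following $b_2$ are $b_3,b_7,\ldots,b_{2k+1}=a_0$. If $t\ge2k+2$, then those following $a_{2k-1}$ are $a_{2k-2},a_{2k-6},\ldots,a_0$. In both cases we arrive at $a_0$, which proves the claim.

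Now let $P$ be any hamiltonian path that starts at $r$ with the edge $rb_0$, and let $y$ be its other end.

\smallskip
\noindent\textsc{Case 1.} \emph{$y$ is a port.} Every other port has both of its edges in $P$. So $P$ contains all edges of all links, except for one edge $yc_j$. Each of $c_0$ and $c_j$ is incident with two edges of $D$ in $P$, and every other vertex of $D$ with one. Following $D$ from $c_0$, we see that $j$ is odd and that $P=U-yc_j$, where
$$U=P_{j-1}+c_jc_{j-1}=P_{j+1}+c_jc_{j+1}.$$
The graph $U$ has exactly one cycle, and the two descriptions show that it contains both $c_jc_{j-1}$ and $c_jc_{j+1}$. So it avoids $yc_j$ and lies in $P$, a contradiction.

\smallskip
\noindent\textsc{Case 2.} \emph{$y=c_t\notin\{a_0,b_0\}$.} Then $P$ contains all links. The number of edges of $D$ in $P$ is two at $c_0$, zero at $c_t$, and one at every other vertex of $D$. This forces $t$ to be even and $P=P_t$.

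\smallskip
The automorphism of $H$ exchanging $a_i$ and $b_i$ also exchanges even and odd vertices. Hence a hamiltonian path starting with $ra_0$ ends neither at a port nor at the pole, which is even. So $P_{k+1}$ is the only hamiltonian path from the root to the pole.
\end{proof}

A \emph{box} consists of two disjoint copies of $H$, its \emph{halves}, and an edge joining their roots. It has $4k(g-2)+6$ vertices, of which $4k(g-4)$ are ports. The edge between the roots is a bridge, so every hamiltonian path of a box splits into hamiltonian paths of the halves, each starting at a root. Lemma~\ref{lem:ends} gives the following.

\begin{lemma}\label{lem:box}
Every hamiltonian path of a box has one end in each half, and neither end is a port. There is exactly one hamiltonian path between the two poles.
\end{lemma}

\section{Results}

\subsection{Nearly cubic uniquely hamiltonian graphs}\label{sec:six}

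We replace cubic vertices by larger graphs, as was done by Chia and Yu~\cite{CY} and by Seamone~\cite{Se}. The point is that the substitute need not come from a graph with exactly three hamiltonian cycles. Uniqueness is only needed for one of the three ways of traversing it.

\begin{theorem}\label{thm:six}
For every even $n\ge318$ there is a $3$-connected nearly cubic uniquely hamiltonian graph of order $n$ and girth $6$.
\end{theorem}

\begin{proof}
Royle's graph $R$ is a 3-connected nearly cubic uniquely hamiltonian graph of order 18 and girth 5, see~\cite{Ro,GMZ}. Its hamiltonian cycle $\h$ has ten chords. None of them joins the two 4-valent vertices, since deleting it would leave a cubic uniquely hamiltonian graph. So some set of ten cubic vertices meets all chords.

For each vertex $w$ of this set take a graph $X$ as in Lemma~\ref{lem:tup}. Replace $w$ by $X-v$, attaching the chord at $w$ to $v'$ and the other two edges at $w$ to the other two neighbours $y,y'$ of $v$. This standard operation preserves 3-connectedness, and the resulting graph $G$ is nearly cubic.

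Only three edges leave each copy of $X-v$. Hence every cycle of $G$ lies in one copy or contracts to a cycle of $R$. A hamiltonian cycle contracts to $\h$, so it traverses each copy along a hamiltonian $yy'$-path. There is exactly one such path, and thus $h(G)=1$. Every 5-cycle of $R$ contains a chord of $\h$, so it passes through a replaced vertex and gains at least one edge. Therefore $G$ has girth 6.

If the ten graphs $X$ have orders $\nu_1,\ldots,\nu_{10}$, then $G$ has order $\sum\nu_i-2$. The values 32, 34, 36 yield all even sums from 320 to 360. Using 48 once, we reach all even sums up to 372. Using one value $\nu\ge80$, we reach all even sums from 368 on.
\end{proof}

\subsection{Uniquely hamiltonian graphs of arbitrary girth}\label{sec:all}

\begin{theorem}\label{thm:main}
Let $g\ge5$ and $n\ge32g^24^g$. There are $3$-connected uniquely hamiltonian graphs $G_1$ and $G_2$ of order $n$ and girth $g$ with the following properties.
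\begin{enumerate}
\item Every vertex of $G_1$ has degree $3$ or $4$, and at most $4g^22^g$ vertices have degree $4$.
\item In $G_2$ there are $n-3$ cubic vertices and two vertices of degree $4$. The remaining vertex has degree at most $4g^22^g$.
\end{enumerate}
\end{theorem}

If $n$ is even, the last vertex of $G_2$ has odd degree. So $G_2$ then has exactly two vertices of even degree, which is the minimum possible, and both are 4-valent.

The idea of the proof is as follows. A toughness argument forces every hamiltonian cycle to traverse each of many boxes in one piece. The boxes then determine their own traversal, and the rest of the cycle is forced step by step. Short cycles are avoided greedily, in the manner of Erd\H{o}s and Sachs~\cite{ErS}.

\begin{proof}
Put $\beta=4g^22^g$, so that $n\ge2^{g+3}\beta$. Choose $m\in\{2^g,2^g+1\}$ with $m\equiv n \pmod 2$, and let
$$\ell=m\bigl(4k(g-4)+1\bigr),\qquad N=\tfrac12\Bigl(n-m\bigl(4k(g-2)+5\bigr)\Bigr).$$
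As $k\le g$, we have
\begin{equation}\label{eq:num}
\ell+3m\le(2^g+1)(4g^2-16g+4)\le\beta\qquad\text{and}\qquad N\ge\tfrac12(n-2\beta)\ge2^{g+1}\beta.
\end{equation}

\medskip
\noindent\textbf{The skeleton.} Start with the cycle $x_1z_1x_2z_2\ldots x_Nz_Nx_1$, and write $z_0=z_N$ and $Z=\{z_1,\ldots,z_N\}$. For $j=m+1,\ldots,N$ in turn, add a chord from $x_j$ to some $z_i$ with $1\le i\le j-2$ which is still 2-valent and is at distance at least $g-1$ from $x_j$. This is possible: exactly $m-1$ of the vertices $z_1,\ldots,z_{j-2}$ are still 2-valent, while fewer than $2^{g-1}$ vertices are within distance $g-2$ of $x_j$.

The resulting graph $\Gamma$ has maximum degree 3, girth at least $g$, and $N-m$ pairwise disjoint chords. Its 2-valent vertices are $x_1,\ldots,x_m$ and $m$ vertices of $Z$.

Next, select $\ell$ chords whose distance in $\Gamma$ from each other and from all 2-valent vertices is at least $g$. Each 2-valent vertex and each selected chord rules out fewer than $2^{g+1}$ chords. By~\eqref{eq:num} we have $N-m\ge2^{g+1}(\ell+2m)$, so the selection can be made greedily.

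\medskip
\noindent\textbf{The graphs.} For $1\le i\le m$, replace $x_i$ by a box $B_i$, joining one pole to $z_{i-1}$ and the other to $z_i$. The resulting graph $G_0$ has order $n$. Inserting the hamiltonian paths between the poles into the initial cycle gives a hamiltonian cycle $\h$ of $G_0$.

Let $W$ be the set of 2-valent vertices of $G_0$. It consists of all ports and $m$ vertices of $Z$, so $|W|=\ell$. Assign to each $w\in W$ its own selected chord $e_w=x^wz^w$, where $z^w\in Z$. We do this so that, as $w$ runs through the ports in their order along $\h$ from $B_1$ to $B_m$, the index of $z^w$ increases. All these indices exceed $m$, since $z_1,\ldots,z_m$ have 2-valent neighbours in $\Gamma$. Define
$$G_1=G_0+\{wz^w: w\in W\}.$$
The $2m$ poles and the $\ell$ vertices $z^w$ have degree 4 in $G_1$, and all other vertices are cubic.

Call the two halves whose poles are adjacent to $z_1$ \emph{closed}, and all other halves \emph{open}. Let $Y$ consist of all vertices $x^w$ and the spare vertices of the open halves. Obtain $G^-$ from $G_1$ by deleting all edges $e_w$ and, in every open half, the edge between the pole and the spare vertex. Define
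$$G_2=G^-+\{z_1y: y\in Y\}.$$
In $G_2$ the poles of the closed halves have degree 4, the vertex $z_1$ has degree $\ell+2m+1$, and all other vertices are cubic. By~\eqref{eq:num}, both graphs have the required degrees. By Lemma~\ref{lem:ends}, both contain $\h$.

\medskip
\noindent\textbf{Uniqueness.} Let $\h'$ be a hamiltonian cycle of $G_1\cup G_2$. Deleting $Z$ from this graph leaves exactly $N=|Z|$ components, namely $B_1,\ldots,B_m,x_{m+1},\ldots,x_N$. So $\h'$ traverses each box along a single hamiltonian path, whose ends have neighbours in $Z$. By Lemma~\ref{lem:box}, this path has one end in each half, and that end is the pole or a spare vertex in $Y$.

In a closed half the end must be the pole, whose only neighbour in $Z$ is $z_1$. Hence $\h'$ contains both edges of $\h$ at $z_1$, and no edge from $z_1$ to $Y$. It follows that all the ends are poles. By Lemma~\ref{lem:box}, $\h'$ contains all edges of $\h$ that meet a box.

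Now let $j>m$, and suppose that $\h'$ contains all edges of $\h$ meeting one of the first $j-1$ components. Then it contains both edges of $\h$ at each of $z_1,\ldots,z_{j-2}$. Every chord of $\h$ at $x_j$ ends at one of these vertices, so $\h'$ contains both edges of $\h$ at $x_j$. By induction, $\h'=\h$.

\medskip
\noindent\textbf{Girth.} Let $A$ consist of $z_1$, the vertices of $W$, the vertices of the boxes, and the ends of the selected chords. We use the following fact.
\begin{itemize}
\item[$(*)$] Let $Q$ be a path or cycle in $G_1$ which starts at an end of $e_w$ with an edge other than $e_w$ and $wz^w$, and which ends in $A$. Then $Q$ has at least $g-1$ edges.
\end{itemize}
Indeed, up to its first return to $A$, we may regard $Q$ as lying in $\Gamma$, where a pole of $B_i$ stands for $x_i$. This part of $Q$ ends at a 2-valent vertex of $\Gamma$, at the neighbour $z_1$ of such a vertex, on another selected chord, or on $e_w$. In the first three cases $(*)$ follows from the choice of the chords, and in the last from the girth of $\Gamma$.

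A cycle of $G_0$ lies in a box or contracts to a cycle of $\Gamma$, so its length is at least $g$. Any other cycle of $G_1$ contains an edge $wz^w$. After this edge, and after $e_w$ if that comes next, it has at least $g-1$ further edges by $(*)$. So $G_1$ has girth at least $g$.

For $G_2$ it suffices to show that every path $Q$ in $G^-$ between distinct vertices of $Y\cup\{z_1\}$ has at least $g-1$ edges. If $Q$ contains some $x^w$ or $z^w$, this follows from $(*)$; note that $z^w$ is not an end of $Q$. Otherwise $Q$ uses no edge $wz^w$, and it starts at the spare vertex of an open half and ends outside this half. So it contains a path in this half from the spare vertex to the root or to the pole, avoiding the edge between the spare vertex and the pole. By Lemma~\ref{lem:girthH}, such a path has at least $g-1$ edges.

Both graphs contain the $g$-cycle through $b_1,b_2,b_3,b_4$ in each half, so their girth is exactly $g$.

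\medskip
\noindent\textbf{Connectivity.} Let $G\in\{G_1,G_2\}$. Being hamiltonian, $G$ is 2-connected. Suppose that $\{p,q\}$ is a 2-cut. Then $\h-p-q$ consists of two paths with no edge of $G$ between them. The chords $wz^w$ at the ports cross pairwise, i.e.\ the ends of any two of them alternate along $\h$. Therefore one of the two paths, say $I$, contains no port. Since $G$ is triangle-free and has minimum degree 3, the path $I$ has at least three vertices.

Let $J$ be the maximal port-free subpath of $\h$ containing $I$. Every neighbour of a vertex of $I$ lies on $J$ or is a port. As each pole has a port as a neighbour on $\h$, there are two cases.

\smallskip
\noindent\textsc{Case 1.} \emph{$J$ lies in a box, or consists of some $z_i$ with $1\le i<m$ and the two poles adjacent to it.} Take a chord of $\h$ at a vertex of $I$. The chords at ports end in $\{z_{m+1},\ldots,z_N\}$, so this chord does not end at a port. It is thus a chord of $J$. Poles of different boxes are non-adjacent, so $J$ lies in a box. The box then has a port-free cycle on vertices of $J$, whence $J$ has at least $2k+3\ge13$ vertices. However, $\h$ contains all links, so every interior vertex of $J$ is one of the six copies of $r$, $a_0$, $b_0$. This is a contradiction.

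\smallskip
\noindent\textsc{Case 2.} \emph{$J$ is the path $z_mx_{m+1}\ldots x_Nz_N$, extended by a pole at each end.} Then $I$ contains some $x_j$, and we take $j$ minimal. In both graphs, $x_j$ has a neighbour $z_i$ with $1\le i\le j-2$. This neighbour lies on $I$ or is one of $p,q$. So $i\ge m$, and $x_{i+1}$ lies on $I$. This contradicts the minimality of $j$.
\end{proof}

By the Moore bound, a graph of minimum degree at least 3 and girth $g$ has at least $2^{g/2}$ vertices. Thus the girth in Theorem~\ref{thm:main} is best possible up to a constant factor.

\begin{corollary}
The largest girth of an $n$-vertex uniquely hamiltonian graph of minimum degree at least $3$ lies between $(\frac12-o(1))\log_2n$ and $2\log_2n$.
\end{corollary}

\subsection{Thomassen's conjecture}\label{sec:parity}

\noindent\textbf{Conjecture} (Thomassen~\cite{Th96}). \emph{If $G$ is hamiltonian and has minimum degree at least $3$, then $G-e$ and $G/e$ are both hamiltonian for some edge $e$.}\hfill$(\mathfrak T)$

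\bigskip
Wind~\cite{Wi} recently disproved $(\mathfrak T)$, and one of his counterexamples has only six vertices of even degree. We show that no counterexample has at most two. Thomason~\cite{Th78} proved that $h(G-z)\equiv h(G)\pmod2$ for every vertex $z$ of a cubic graph $G$. We obtain an analogue by applying his method at both ends of a path.

\begin{theorem}\label{thm:parity}
Let $G$ be a graph of order at least $4$ with exactly two vertices $z,w$ of even degree. Then $h(G-z)\equiv h(G)\pmod2$.
\end{theorem}

\begin{proof}
The graph $G$ has even order, so the order $\nu$ of $F=G-z$ is odd. The set $S$ of vertices of even degree in $F$ is the symmetric difference of $N_G(z)$ and $\{w\}$. For $T\subseteq V(F)$, let $\pi(T)$ be the number of hamiltonian paths of $F$ with both ends in $T$. Clearly $h(G)=\pi(N_G(z))$.

Count the pairs $(P,e)$, where $P$ is a hamiltonian path of $F$ starting at $w$ and $e\notin E(P)$ is an edge at its other end. A path occurs in an odd number of pairs exactly if it ends in $S$. Each graph $P+e$ arises from exactly two pairs. So the number of hamiltonian paths from $w$ to $S\setminus\{w\}$ is even, and therefore $h(G)\equiv\pi(S)\pmod2$.

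Now count the ways to choose a hamiltonian path $P$ of $F$ and, at each of its two ends, an edge not in $P$. Their number is congruent to $\pi(S)$ modulo 2. In exactly $\nu\cdot h(F)$ of them the same edge is chosen twice. In all others, $P$ and the two edges form a connected spanning subgraph $U$ with minimum degree 2 and $\nu+1$ edges. We show that each such $U$ arises an even number of times.

If $U$ consists of two cycles which share a vertex or are joined by a path, we must delete from each cycle one of the two edges at its vertex of degree greater than 2. This gives four choices. Otherwise $U$ consists of three internally disjoint paths between two vertices $p$ and $q$. If $pq\notin E(U)$, we must delete an edge at $p$ and an edge at $q$ from different paths, which gives six choices. If $pq\in E(U)$, there are two such choices that keep $pq$, and four in which we delete $pq$ and one further edge at $p$ or $q$.

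Hence $h(G)\equiv\pi(S)\equiv\nu\cdot h(F)\equiv h(F)\pmod2$.
\end{proof}

\begin{corollary}
Conjecture $(\mathfrak T)$ holds for all graphs with at most two vertices of even degree, and in particular for all nearly cubic graphs.
\end{corollary}

\begin{proof}
If $h(G)\ge2$, take an edge which lies on one hamiltonian cycle but not on another. If $h(G)=1$, then $G$ has exactly two vertices of even degree. Let $z$ be one of them and let $e$ be a chord of the hamiltonian cycle at $z$. Then $G-e$ is hamiltonian. By Theorem~\ref{thm:parity} so is $G-z$, which is a spanning subgraph of $G/e$.
\end{proof}

\subsection{Concluding remarks}\label{sec:remarks}

In Theorem~\ref{thm:main} the maximum degree 4 is optimal by Smith's theorem, and the number of non-cubic vertices of $G_2$ is at most one more than optimal. We do not know whether three can be lowered to two for every $g$, and our method cannot achieve this. Indeed, let $G$ be a 3-connected uniquely hamiltonian graph with only two non-cubic vertices, and let $Z$ be a set of at least two vertices such that $G-Z$ has $|Z|$ components. For $z\in Z$ the graph $G-z$ is non-hamiltonian. By Theorem~\ref{thm:parity}, all vertices of $Z$ are therefore cubic. So each component is joined to $Z$ by exactly three edges, which leaves no room for the ports of a box.

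The natural common strengthening of Theorems~\ref{thm:six} and~\ref{thm:main} thus remains open: are there nearly cubic uniquely hamiltonian graphs of arbitrarily large girth? The first undecided case is girth 7.

\begin{thebibliography}{99}

\bibitem{BDP} G.~Brinkmann and M.~De Pauw. Uniquely hamiltonian graphs for many sets of degrees. \emph{Discrete Mathematics and Theoretical Computer Science}, 26(3):\#7, 2024.

\bibitem{CY} G.L. Chia and R.Q.L. Yu. On the number of Hamilton cycles in cubic graphs. \emph{Congressus Numerantium}, 110:13--32, 1995.

\bibitem{EH} M.N. Ellingham and J.D. Horton. Non-hamiltonian 3-connected cubic bipartite graphs. \emph{Journal of Combinatorial Theory, Series B}, 34(3):350--353, 1983.

\bibitem{ES} R.C. Entringer and H.~Swart. Spanning cycles of nearly cubic graphs. \emph{Journal of Combinatorial Theory, Series B}, 29(3):303--309, 1980.

\bibitem{ErS} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

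\bibitem{Fl} H.~Fleischner. Uniquely hamiltonian graphs of minimum degree 4. \emph{Journal of Graph Theory}, 75(2):167--177, 2014.

\bibitem{GJLSZ} J.~Goedgebeur, J.~Jooken, O.-H.S. Lo, B.~Seamone, and C.T. Zamfirescu. Few hamiltonian cycles in graphs with one or two vertex degrees. arXiv:2211.08105.

\bibitem{GMZ} J.~Goedgebeur, B.~Meersman, and C.T. Zamfirescu. Graphs with few hamiltonian cycles. \emph{Mathematics of Computation}, 89:965--991, 2020. arXiv:1812.05650.

\bibitem{HDV} J.-C. Herz, J.-J. Duby, and F.~Vigu\'e. Recherche syst\'ematique des graphes hypohamiltoniens. In \emph{Theory of Graphs (Rome, 1966)}, pages 153--159. Dunod, 1967.

\bibitem{HA} D.~Holton and R.E.L. Aldred. Planar graphs, regular graphs, bipartite graphs and hamiltonicity. \emph{Australasian Journal of Combinatorics}, 20:111--131, 1999.

\bibitem{JZ} J.~Jooken and C.T. Zamfirescu. On the girth and connectivity of cubic graphs with a unique longest cycle. arXiv:2409.17205.

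\bibitem{LYZ} C.~Li, G.~Yu, and B.~Zhou. Cycles in Hamiltonian graphs of minimum degree at least three. arXiv:2612.40843.

\bibitem{Li} W.F. Lindgren. An infinite class of hypohamiltonian graphs. \emph{American Mathematical Monthly}, 74:1087--1089, 1967.

\bibitem{Ro} G.F. Royle. The smallest uniquely hamiltonian graph with minimum degree at least 3. \url{https://mathoverflow.net/questions/255784}, 2017.

\bibitem{Sc} A.J. Schwenk. Enumeration of Hamiltonian cycles in certain generalized Petersen graphs. \emph{Journal of Combinatorial Theory, Series B}, 47(1):53--59, 1989.

\bibitem{Se} B.~Seamone. On uniquely Hamiltonian claw-free and triangle-free graphs. \emph{Discussiones Mathematicae Graph Theory}, 35(2):207--214, 2015.

\bibitem{Th78} A.G. Thomason. Hamiltonian cycles and uniquely edge colourable graphs. \emph{Annals of Discrete Mathematics}, 3:259--268, 1978.

\bibitem{Th96} C.~Thomassen. On the number of Hamiltonian cycles in bipartite graphs. \emph{Combinatorics, Probability and Computing}, 5(4):437--442, 1996.

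\bibitem{Tu46} W.T. Tutte. On Hamiltonian circuits. \emph{Journal of the London Mathematical Society}, 21:98--101, 1946.

\bibitem{Wi} D.K. Wind. Counterexamples to Thomassen's conjecture on Hamiltonian edge deletion and contraction. arXiv:2612.25268.

\end{thebibliography}

\end{document}
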